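\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Counting partitions with fixed differences by moving one part}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Andrews, Beck, and Robbins found a rational generating function for the partitions whose largest
part exceeds the smallest by a given $t>1$. We prove their formula in a few lines by adding $t$ to
one smallest part. No $q$-series summation or transformation formula is used. Their extension to
specified distances then follows from a first-order recurrence.
\end{abstract}

\maketitle

A \emph{partition} is here a nonempty list $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of integers with
$\lambda_1\ge\dots\ge\lambda_\ell>0$. Its entries are its \emph{parts}, their sum $|\lambda|$ is its
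\emph{size}, and we call $\lambda_1-\lambda_\ell$ its \emph{difference}. Let $p(n,t)$ count the
partitions of size $n$ and difference $t$, and form the power series
\[
  P_t(q):=\sum_{n\ge1}p(n,t)\,q^n .
\]
We abbreviate $(A)_m:=(1-A)(1-Aq)\cdots(1-Aq^{m-1})$.

The numbers $p(n,0)$ and $p(n,1)$ count the divisors and the nondivisors of $n$ in $\{1,\dots,n\}$.
From $t=2$ on, the divisors disappear from the answer, as Andrews, Beck, and Robbins showed in the
main theorem of \cite{ABR}.

\begin{theorem}[Andrews--Beck--Robbins]\label{thm:main}
For every integer $t>1$,
\[
  P_t(q)=\frac{q^{t-1}(1-q)}{(1-q^t)(1-q^{t-1})}
  -\frac{q^{t-1}(1-q)}{(1-q^t)(1-q^{t-1})(q)_t}
  +\frac{q^t}{(1-q^{t-1})(q)_t}\,.
\]
\end{theorem}

The proof in \cite{ABR} combines Heine's transformation with the $q$-binomial theorem. Breuer and
Kronholm \cite{BK} saw that it is easier to count the partitions of difference \emph{at most} $t$
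and then subtract. We follow that plan, and formula \eqref{eq:bounded} below is theirs. They proved
it by tiling a polyhedral cone with infinitely many smaller cones, and by a bijection extracted from
this tiling. Chapman \cite{Chapman} gave a shorter proof, a series calculation using the
$q$-binomial theorem. Generalizations of \eqref{eq:bounded} were obtained by Chern and Yee
\cite{CY}, who reduce all parts modulo $t$ and count preimages, and by Chern \cite{Chern}, who uses
a ${}_3\phi_2$ transformation and the $q$-Chu--Vandermonde sum.

Our proof maps the partitions of bounded difference \emph{into themselves} by changing a single
part, and counts the partitions that are missed. It does not sort partitions by their smallest part,
so no infinite sum has to be evaluated, and the map is verified by reading one chain of inequalities
in two ways.

For example, take the partitions of $4$ with difference at most $2$, and add $2$ to one smallest
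part of each. Omitting commas, we get
\[
  4\mapsto 6,\qquad 31\mapsto 33,\qquad 22\mapsto 42,\qquad 211\mapsto 321,\qquad 1111\mapsto 3111 .
\]
The partitions of $6$ with difference at most $2$ that do not occur are $222$, $2211$, $21111$, and
$111111$. These are exactly the partitions of $6$ into parts at most $2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s\ge1$, let $\mathcal B_s$ be the set of partitions of difference at most $s$, and let
$B_s:=\sum_{\lambda\in\mathcal B_s}q^{|\lambda|}$. The map
\begin{equation}\label{eq:move}
  \lambda=(\lambda_1,\dots,\lambda_\ell)\ \longmapsto\
  \mu=(\lambda_\ell+s,\lambda_1,\dots,\lambda_{\ell-1})
\end{equation}
is a bijection of $\mathbb Z^\ell$ for each $\ell\ge1$, and it raises the sum of the entries by $s$.
The condition $\lambda\in\mathcal B_s$ is
\[
  \lambda_\ell+s\ge\lambda_1\ge\dots\ge\lambda_\ell>0,
  \qquad\text{that is,}\qquad
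  \mu_1\ge\dots\ge\mu_\ell\ge\mu_1-s>0,
\]
which says precisely that $\mu\in\mathcal B_s$ and $\mu_1>s$. So $q^sB_s$ counts the members of
$\mathcal B_s$ with a part larger than $s$. The remaining members are all the nonempty partitions
with parts in $\{1,\dots,s\}$, since for these the bound on the difference is automatic. Hence
\begin{equation}\label{eq:bounded}
  (1-q^s)\,B_s=\frac1{(q)_s}-1 .
\end{equation}
Now $P_t(q)=B_t-B_{t-1}$, and so \eqref{eq:bounded} for $s=t$ and $s=t-1$ gives
\begin{align*}
  (1-q^{t-1})\,P_t(q)
  &=(1-q^t)\,B_t-(1-q^{t-1})\,B_{t-1}-q^{t-1}(1-q)\,B_t\\
  &=\frac{q^t}{(q)_t}-\frac{q^{t-1}(1-q)}{1-q^t}\left(\frac1{(q)_t}-1\right).
\end{align*}
Dividing by $1-q^{t-1}$ yields the three terms of the theorem.
\end{proof}

The map \eqref{eq:move} has close relatives in earlier work. If we apply its inverse repeatedly until
no part exceeds $s$, and record the total amount removed, we recover the bijection of \cite{BK}; the
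cyclic reordering of the parts is also explicit in \cite{CY}. The saving above comes from stopping
after one step, which makes it unnecessary to describe or invert the iterated map. Enlarging one
smallest part is also the device used by Dhar \cite{Dhar} and by Mahanta and Saikia \cite{MS} for a
different purpose, namely to show that $p(2n,n)$ counts the partitions of $n$ with a repeated
smallest part.

Formula \eqref{eq:bounded} also displays the rate of growth found in \cite{ABR}.

\begin{corollary}
For fixed $t>1$ we have $p(n,t)=\dfrac{n^t}{t\,(t!)^2}+O(n^{t-1})$.
\end{corollary}

\begin{proof}
By \eqref{eq:bounded}, all poles of $P_t(q)=B_t-B_{t-1}$ are roots of unity, those other than $1$
have order at most $t$, and $(1-q)^{t+1}P_t(q)\to\frac1{t\cdot t!}$ as $q\to1$. Expanding in partial
fractions gives $p(n,t)=\frac1{t\cdot t!}\binom{n+t}{t}+O(n^{t-1})$.
\end{proof}

We turn to the generalization of Theorem \ref{thm:main} given in \cite{ABR}. Fix positive integers
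$t_1,\dots,t_k$, and put
\[
  t:=t_1+\dots+t_k \qquad\text{and}\qquad T:=\sum_{i=1}^k(t_1+\dots+t_i).
\]
A partition with smallest part $m$ has \emph{specified distances} $t_1,\dots,t_k$ if its difference
is $t$ and $m+t_1+\dots+t_i$ is a part for every $1\le i\le k$. Let $P_{t_1,\dots,t_k}(q)$ be the
generating function of these partitions by size, and write
$\qbinom ab:=\frac{(q)_a}{(q)_b(q)_{a-b}}$.

\begin{theorem}[Andrews--Beck--Robbins]\label{thm:distances}
If $t>k$, then
\[
  P_{t_1,\dots,t_k}(q)=
  \frac{(-1)^k\,q^{T-\binom{k+1}2}}{\qbinom{t-1}k(1-q^t)(q)_t}
  \left(\sum_{j=0}^k(-1)^jq^{\binom{j+1}2}\qbinom tj-(q)_t\right).
\]
\end{theorem}

Here too the original argument goes through Heine's transformation and the $q$-binomial theorem. Lin
\cite{Lin} later derived the result, together with a version for bounded differences, from a common
$q$-series identity. We need only \eqref{eq:bounded} and a shift of a summation index.

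\begin{proof}[Proof of Theorem \ref{thm:distances}]
For $j\ge0$ let
\[
  S_j:=\sum_{m\ge1}\frac{q^{(j+1)m}}{(q^m)_{t+1}}\,.
\]
A partition with smallest part $m$ and the specified distances consists of $k+1$ prescribed parts,
whose sum is $(k+1)m+T$, and arbitrary further parts from $\{m,\dots,m+t\}$. Thus
$P_{t_1,\dots,t_k}(q)=q^TS_k$. In the same way, $B_t=S_0$.

Let $1\le j\le k$. Cancelling the last or the first factor of $(q^m)_{t+1}$ gives, respectively,
\[
  S_{j-1}-q^tS_j=\sum_{m\ge1}\frac{q^{jm}}{(q^m)_t}
  \qquad\text{and}\qquad
  q^j(S_{j-1}-S_j)=\sum_{m\ge1}\frac{q^{j(m+1)}}{(q^{m+1})_t}\,.
\]
The second sum is the first without its initial term, so
\begin{equation}\label{eq:rec}
  (1-q^j)\,S_{j-1}+q^j(1-q^{t-j})\,S_j=\frac{q^j}{(q)_t}\,.
\end{equation}
To solve this recurrence, set
\[
  U_j:=(-1)^jq^{\binom{j+1}2}\qbinom{t-1}j(1-q^t)(q)_t\,S_j \qquad (0\le j\le k).
\]
Directly from the definition,
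\[
  (1-q^j)\qbinom tj=(1-q^t)\qbinom{t-1}{j-1}
  \qquad\text{and}\qquad
  (1-q^{t-j})\qbinom tj=(1-q^t)\qbinom{t-1}j .
\]
Multiplying \eqref{eq:rec} by $(-1)^jq^{\binom j2}\qbinom tj(q)_t$ therefore turns it into
\[
  U_j-U_{j-1}=(-1)^jq^{\binom{j+1}2}\qbinom tj .
\]
By \eqref{eq:bounded} we have $U_0=1-(q)_t$, and summing over $1\le j\le k$ gives
\[
  U_k=\sum_{j=0}^k(-1)^jq^{\binom{j+1}2}\qbinom tj-(q)_t .
\]
Since $t>k$, the factor $\qbinom{t-1}k$ is nonzero, and solving for $q^TS_k$ gives the stated
formula.
\end{proof}

\end{document}
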